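# The peaks of the stochastic heat equation with Lévy noise: A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong and Kevei proved that the largest spatial peaks of the stochastic heat equation obey the same integral test for additive and multiplicative Lévy noise, once the noise has a moment of order $2/d$. For multiplicative noise, they also determined the height of the peaks under heavier tails and on the lattice. We give short proofs of these results in their original generality and remove an extra moment assumption in dimension one. Two observations do most of the work. Counting the atoms of the noise backwards in time makes decoupling inequalities unnecessary. Keeping only the atoms of one unit cube yields independent minorants of the solution that already have the right tails, so no approximation argument is needed.

## 1. Introduction

Let $\dot\Lambda$ be a Lévy space-time white noise with positive jumps. We study the stochastic heat equation (SHE)
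$$\partial_tY=\tfrac12\Delta Y+\sigma(Y)\dot\Lambda\qquad\text{on }(0,\infty)\times\mathbb R^d$$
at a fixed time $t>0$ and far from the origin. The noise is *additive* if $\sigma\equiv1$ and $Y(0,\cdot)=0$, and *multiplicative* if $\sigma(y)=y$ and $Y(0,\cdot)=1$. For Gaussian noise in $d=1$, the multiplicative peaks are much higher than the additive ones [8]. Chong and Kevei [7] discovered that jumps change this picture. We first state their results for the Pareto Lévy measure $\lambda(dz)=\alpha z^{-\alpha-1}\mathbf 1_{\{z>1\}}dz$.

**Theorem A.** *Let $\alpha>2/d$ and let $f:(0,\infty)\to(0,\infty)$ be nondecreasing. For additive as well as multiplicative noise, almost surely,*
$$\limsup_{x\to\infty}\frac{\sup_{|y|\le x}Y(t,y)}{f(x)}=\begin{cases}\infty&\text{if }\int_1^\infty x^{d-1}f(x)^{-2/d}\,dx=\infty,\\[2pt] 0&\text{otherwise.}\end{cases}\tag{1.1}$$

For the other two theorems, put $\theta_p=1-\frac d2(p-1)$ and, for large $x$,
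$$\ell_\alpha(x)=\begin{cases}(\log x)^{1/(1+\theta_\alpha)}&\text{if }\alpha<1+\frac2d,\\[2pt] (\log x)(\log\log\log x)/\log\log x&\text{if }\alpha=1+\frac2d.\end{cases}$$

**Theorem B.** *Let $\alpha\le2/d$. For multiplicative noise, there are $0<L_*\le L^*<\infty$ such that, almost surely,*
$$\limsup_{x\to\infty}\frac{\sup_{|y|\le x}Y(t,y)}{x^{d/\alpha}e^{L\ell_\alpha(x)}}=\begin{cases}\infty&\text{if }L<L_*,\\ 0&\text{if }L>L^*.\end{cases}\tag{1.2}$$

**Theorem C.** *For multiplicative noise and any $\alpha>0$, (1.2) holds if $y$ is restricted to $\mathbb Z^d$ and $\alpha$ is replaced by $\alpha\wedge(1+\frac2d)$.*

We reprove these theorems in their general form [7, Theorems 4.1–4.3], together with the four tail estimates behind them. If $d=1$ and the noise has infinite variation, [7] obtains (1.1) only under a moment assumption of order larger than $2$, which its authors expected to be superfluous. Our proof confirms this.

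### 1.1. Review of literature

The solution was constructed in the present generality by Berger and Lacoin [2] and by Berger, Chong and Lacoin [1]. Its moments are studied in [1, 4]. For additive noise, growth in time is treated in [5] and growth in space in [6, 13]. Jiménez and Mian [10] recently used pairs of large jumps in a cube to analyze spatial averages. We know of no proof of the multiplicative results above other than the one in [7].

We keep several ideas of [7]: the passage from tail bounds to peaks by the Borel–Cantelli lemmas, the optimization over moments, the use of chains of nearby atoms with the Paley–Zygmund inequality, and the splitting of jumps at size $(t-s)^{d/2}$. The comparison (2.7) goes back to [1, Lemma 8.1]. The exponential weights in Lemma 2.1 are a standard device [4, 9], as is the confinement of polymer paths to a box.

The savings come from three places.

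- Lemma 3.4 replaces the decoupling inequality of [7]. It leads to one supremum estimate for light and heavy tails, without decomposing the Lévy measure into infinitely many pieces or estimating suprema of point-to-point solutions.
- Lemma 2.2 replaces the multiparameter approximations of the solution and their error bounds. The de Bruijn conjugates and the Abel–Dini theorem are then not needed either.
- Both lower bounds for the one-point tail reduce to a single elementary integral.

### 1.2. Overview of the remaining paper

Section 2 contains the setting, a moment bound and the independent minorants. Section 3 proves the tail bounds, and Section 4 deduces the theorems. The Appendix is needed only for lattice peaks when the small jumps are at the border of the existence condition.

No result of [7] and no moment estimate of [1] is assumed. We do not revisit the fractal dimensions in [7, Section 5], nor the additive counterparts of Theorems B and C, which [7] quotes from [6].

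Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $d,t,\lambda$ and on parameters declared fixed, but never on $p,\varepsilon,N$ or $R$.

## 2. Preliminaries

Let $\lambda\ne0$ be a Lévy measure on $(0,\infty)$. Let $\mu$ be a Poisson random measure on $(0,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $\nu=ds\,dy\,\lambda(dz)$. Fix $b\in(0,1]$ with $\lambda([b,\infty))>0$. An atom $(s,y,z)$ is *large* if $z\ge b$ and *small* otherwise. Put
$$\Lambda(ds,dy)=\int_{(0,b)}z\,(\mu-\nu)(ds,dy,dz)+\int_{[b,\infty)}z\,\mu(ds,dy,dz),$$
and call the last term $\Lambda_\ge$. In [7], $b=1$. Changing $b$ multiplies the multiplicative solution at time $t$ by a positive constant and adds a constant to the additive one. This affects none of our theorems.

Write
$$m_p=\int_{(0,b)}z^p\lambda(dz),\qquad m_p^{\log}=\int_{(0,b)}z^p|\log z|\,\lambda(dz),\qquad M_p=\int_{[b,\infty)}z^p\lambda(dz).$$
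Throughout, we assume $\int_{[1,\infty)}(\log z)^{d/2}\lambda(dz)<\infty$ and, if $d\ge2$, $m^{\log}_{1+2/d}<\infty$. With $g(s,x)=(2\pi s)^{-d/2}e^{-|x|^2/(2s)}$, the additive solution is
$$Y_+(t,x)=\int_0^t\!\int g(t-s,x-y)\,\Lambda(ds,dy).$$
From now on, $Y$ denotes the multiplicative solution, which is constructed as follows.

A *chain* before time $s$ is a sequence $\xi=(s_i,y_i,z_i)_{i=1}^N$ of $N=|\xi|\ge0$ atoms with $0<s_1<\dots<s_N<s$. Its weight is
$$w(\xi;s,x)=\prod_{i=1}^Nz_i\,g(s_{i+1}-s_i,y_{i+1}-y_i),\qquad (s_{N+1},y_{N+1})=(s,x).$$
For $\varepsilon\in(0,b]$, let $\kappa_\varepsilon=\int_{[\varepsilon,b)}z\,\lambda(dz)$ and
$$\begin{aligned}Y^\varepsilon(s,x)&=e^{-\kappa_\varepsilon s}\sum_\xi w(\xi;s,x),\\ u^\varepsilon(s_0,y_0;s,x)&=e^{-\kappa_\varepsilon(s-s_0)}\sum_{\xi:\,s_1>s_0}g(s_1-s_0,y_1-y_0)\,w(\xi;s,x),\end{aligned}\tag{2.1}$$
where only chains with all $z_i\ge\varepsilon$ enter. We use three known facts.

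*Construction* ([2] and [1, Sections 1.3 and 2]). The sums (2.1) are a.s. finite. They equal the series obtained by iterating the mild form of the SHE with Lévy measure $\lambda|_{[\varepsilon,\infty)}$, started from $1$ and from $\delta_{y_0}$, respectively. For each $(s,x)$, the limit $Y(s,x)=\lim_{\varepsilon\to0}Y^\varepsilon(s,x)$ exists a.s. It has a predictable version satisfying
$$Y(t,x)=1+\int_0^t\!\int g(t-s,x-y)Y(s,y)\,\Lambda(ds,dy).\tag{2.2}$$
Suprema in $x$ refer to separable versions. They can therefore be computed on a countable set, which we take to contain $\mathbb Q^d$.

*Mecke's formula* [11, Theorem 4.4]. For measurable $h\ge0$, the expected sum of $h(\xi,\mu)$ over $N$-tuples $\xi$ of distinct atoms equals $\int\mathbf E[h(\xi,\mu+\xi)]\,\nu^{\otimes N}(d\xi)$. Here $\mu+\xi$ is $\mu$ with the points of $\xi$ added.

*The Bichteler–Jacod inequality* (see [12]). We apply it to $\Lambda-M_1\,ds\,dy$ and combine it with Minkowski's inequality. For predictable $H$ and $1<p\le3$ with $m_p+M_p<\infty$, this gives
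$$\mathbf E\Big|\int H\,d\Lambda\Big|^p\le C(m_p+M_p)\iint\|H\|_p^p\,ds\,dy+C\sum_{j\in\{1,2\},\,j<p}\Big(\iint\|H\|_p^j\,ds\,dy\Big)^{p/j}.\tag{2.3}$$
If there are no small atoms, (2.3) also holds for $p\le1$, by subadditivity of $x^p$.

**Lemma 2.1.** *Fix $p_0>0$. Let $p_0\le p<1+\frac2d$, $s\le t$ and $M_p<\infty$.*

*(i) Suppose that $m_p<\infty$, and that $p>1$ or $\lambda((0,b))=0$. Then*
$$\mathbf E[Y^\varepsilon(s,x)^p]\le\exp\big\{(C(1+m_p+M_p)/\theta_p)^{1/\theta_p}\big\}.$$
*If $p>1$, the same bound holds for the $p$th moment of $u^\varepsilon(0,0;s,x)/g(s,x)$.*

*(ii) If $d\ge2$ and $p>1$, both moments are at most $\exp\{(C(1+M_p)/\theta_p)^{3/\theta_p}\}$.*

The lemma does not require $\lambda([b,\infty))>0$. Part (ii) is proved in the Appendix and is needed only if $m_p=\infty$ for every $p<1+\frac2d$.

*Proof of (i).* Write $Y^\varepsilon$ or $u^\varepsilon(0,0;\cdot)$ as $\sum_NI_N$. Here $I_0=\rho$ equals $1$ or $g$, respectively, and $I_N$ is the stochastic convolution of $I_{N-1}$ with $g$. A Gaussian integration gives
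$$\int g(s-s',x-y)^j\rho(s',y)^j\,dy\le C\rho(s,x)^j\,k^{\theta_j-1},$$
with $k=s-s'$ if $\rho=1$ and $k=s'(s-s')/s$ if $\rho=g$. In the second case we only use $j\ge1$, for which $k^{\theta_j-1}\le s'^{\,\theta_j-1}+(s-s')^{\theta_j-1}$. By rearrangement, in both cases,
$$\int_0^sk^{\theta_j-1}e^{-h(s-s')}ds'\le2\Gamma(\theta_j)h^{-\theta_j},\qquad h>0.\tag{2.4}$$

For $h\ge1$, let $A_N=\sup_{s\le t,\,x}e^{-hs}\,\mathbf E|I_N(s,x)/\rho(s,x)|^p$. By (2.3) and (2.4),
$$A_N\le C\big((m_p+M_p)\Gamma(\theta_p)h^{-\theta_p}+h^{-1/2}\big)A_{N-1}.\tag{2.5}$$
Take $h=(C(1+m_p+M_p)/\theta_p)^{1/\theta_p}$ with $C$ large. Then $A_N\le2^{-N}$. Summing over $N$ bounds the moments by $Ce^{ht}$, which has the asserted form. ∎

Let $\mathbf E_<$ and $\mathbf P_<$ denote conditioning on the large atoms. Fix $r$ with $1\vee\frac2d<r<1+\frac2d$. Lemma 2.1, applied to $\lambda|_{(0,b)}$, gives $\beta\ge1$ such that the versions of $Y^\varepsilon$ and $u^\varepsilon/g$ built from small atoms have $L^r$-norm at most $\beta$ up to time $t$.

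For a chain $\xi$ of $N$ large atoms, let $Y^\varepsilon(\xi;s,x)$ be the part of $Y^\varepsilon(s,x)$ coming from chains whose large atoms are exactly those of $\xi$. It is the product of $z_1\cdots z_N$ and $N+1$ small-atom solutions on disjoint time intervals. By independence,
$$\mathbf E_<[Y^\varepsilon(\xi;s,x)^r]^{1/r}\le\beta^{N+1}w(\xi;s,x).\tag{2.6}$$
Minkowski's inequality and Fatou's lemma now yield
$$\mathbf E_<[Y(s,x)^r]^{1/r}\le\beta V(s,x),\qquad V(s,x)=\sum_{\xi\text{ large}}\beta^{|\xi|}w(\xi;s,x).\tag{2.7}$$

The field $V$ solves (2.2) with noise $\beta\Lambda_\ge$. By translation in space and time, $V(s,x)$ is stochastically smaller than $V(t,0)$ for $s\le t$. For $p_0\le p<1+\frac2d$, Lemma 2.1(i) gives
$$K_p:=\mathbf E[V(t,0)^p]\le\exp\big\{(C(1+M_p)/\theta_p)^{1/\theta_p}\big\}.\tag{2.8}$$

We turn to the minorants. Let $D=(-\frac12,\frac12)^d$ and $D'=[-\frac14,\frac14]^d$. For $k\in\mathbb Z^d$, keep in the sum defining $Y^\varepsilon(t,x)$ only the chains with all $y_i\in k+D$, and leave the prefactor unchanged. Let $Y_k(x)$ be the upper limit of the result along $\varepsilon=b/n$.

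**Lemma 2.2.** *The fields $Y_k(k+\cdot)$, $k\in\mathbb Z^d$, are i.i.d., and $Y_k(x)\le Y(t,x)$ a.s. There is $c_0\in(0,1)$ such that, for $x\in D'$ and every chain $\xi$ of $N$ large atoms in $(0,t)\times D'$,*
$$\mathbf P_<\big(Y_0(x)\ge c_0^{N+1}w(\xi;t,x)\big)\ge c_0^{N+1}.$$

*Proof.* The first assertions hold because the cubes are disjoint and all weights are nonnegative.

Let $X^\varepsilon$ be the part of $Y^\varepsilon(\xi;t,x)$ made of chains located in $D$. It is again a product of independent factors. Consider the factor between two consecutive points $(s,y)$ and $(s+u,y')$, and let $\mathsf B$ be a Brownian bridge of duration $u$ from $y$ to $y'$. By Mecke's formula, the mean of this factor is
$$g(u,y'-y)\,e^{-\kappa_\varepsilon u}\sum_{n\ge0}\kappa_\varepsilon^n\int_{0<v_1<\dots<v_n<u}\mathbf P(\mathsf B_{v_1},\dots,\mathsf B_{v_n}\in D)\,dv\ \ge\ g(u,y'-y)\,\mathbf P(\mathsf B\text{ stays in }D).$$
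The last probability is at least $c$, since $u\le t$ and the segment from $y$ to $y'$ lies in $D'$. The earliest factor is treated in the same way, with a Brownian motion in place of the bridge.

Thus $\mathbf E_<X^\varepsilon\ge c^{N+1}w(\xi;t,x)$. By the Paley–Zygmund inequality and (2.6),
$$\mathbf P_<\big(X^\varepsilon\ge\tfrac12c^{N+1}w(\xi;t,x)\big)\ge\big(\tfrac12(c/\beta)^{N+1}\big)^{r/(r-1)}.$$
This bound does not depend on $\varepsilon$, so it passes to the upper limit by Fatou's lemma for sets. ∎

## 3. Tail bounds on the solution and its local supremum

We use the hypotheses of [7], under the same names.

**Condition (H-$\alpha$).** $m^{\log}_{1+2/d}<\infty$ and $\lambda([R,\infty))\sim CR^{-\alpha}$ as $R\to\infty$.

**Condition (L-$\alpha$).** $m^{\log}_{1+2/d}+M_\alpha<\infty$.

All lower bounds will be proved for the minorant $Y_0$, so that Section 4 has independent events at its disposal.

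### 3.1. Tail bounds for the solution

**Theorem 3.1.** *Assume (H-$\alpha$) with $0<\alpha\le1+\frac2d$, or (L-$\alpha$) with $\alpha=1+\frac2d$. For all large $R$,*
$$R^{-\alpha}e^{c\ell_\alpha(R)}\le\mathbf P(Y_0(0)>R)\le\mathbf P(Y(t,0)>R)\le R^{-\alpha}e^{C\ell_\alpha(R)}.$$

*Proof.* **Step 1: Upper bound.** Write $\theta=\theta_\alpha$ and $p=\alpha-\delta$ with $\delta>0$ small. Then $M_p\le C/\delta$.

If $\theta>0$, choose $r>\alpha$. By (2.7) and (2.8), $\mathbf E[Y(t,0)^p]\le\beta^pK_p\le\exp(C\delta^{-1/\theta})$. Markov's inequality gives
$$\mathbf P(Y(t,0)>R)\le R^{-\alpha}\exp(\delta\log R+C\delta^{-1/\theta}),\tag{3.1}$$
and we take $\delta=(\log R)^{-\theta/(1+\theta)}$.

If $\theta=0$, then $\theta_p=d\delta/2$. Lemma 2.1 and Fatou's lemma give $\mathbf E[Y(t,0)^p]\le\exp(\delta^{-C_1/\delta})$ for some $C_1$. Take $\delta=2C_1(\log\log\log R)/\log\log R$. For large $R$, we have $\delta^{-C_1/\delta}\le(\log R)^{1/2}$ and $\delta\log R=2C_1\ell_\alpha(R)$. Markov's inequality again proves the claim.

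**Step 2: Lower bound.** Let $\mathcal T=(0,t)\times D'\times[b,\infty)$ and $N\ge1$. Put $(s_{N+1},y_{N+1})=(t,0)$ and $u_i=s_{i+1}-s_i$. Let $G\subset\mathcal T^N$ be the set on which
$$0<u_i<t/N,\qquad|y_{i+1}-y_i|\le\sqrt{u_i}\quad(1\le i\le N),\qquad\prod_{i=1}^Nz_iu_i^{-d/2}>C_2^NR.$$
If $C_2\ge1$ is large enough, then $c_0^{N+1}w(\xi;t,0)>R$ for all $\xi\in G$.

With probability $e^{-\nu(\mathcal T)}\nu^{\otimes N}(G)$, there are exactly $N$ atoms in $\mathcal T$ and they form a chain in $G$. Given $y_{i+1}\in D'$, the admissible points $y_i\in D'$ fill a volume of at least $cu_i^{d/2}$. Lemma 2.2 therefore gives
$$\mathbf P(Y_0(0)>R)\ge c^N\,\tau^{\otimes N}\big(v_1\cdots v_N>C_2^NR\big),\tag{3.2}$$
where $\tau$ is the image of the measure $u^{d/2}du\,\lambda(dz)$ on $(0,t/N)\times[b,\infty)$ under $v=zu^{-d/2}$.

For $v\ge v_*:=(2N/t)^{d/2}$, we have
$$\tau((v,\infty))\ge cN^{-\theta}v^{-\alpha}.$$
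If $\theta>0$, this follows by integrating over $u\in(\frac t{2N},\frac tN)$ and using $\lambda((z,\infty))\ge cz^{-\alpha}$ for $z\ge1$. If $\theta=0$, it follows by integrating over $u<(b/v)^{2/d}$ and $z\ge b$. The set in (3.2) is increasing in each coordinate, so we may replace $\tau$ there by $cN^{-\theta}v^{-\alpha-1}\mathbf 1_{\{v>v_*\}}dv$.

Suppose that $v_*^N\le R^{1/2}$. Restrict $v_1,\dots,v_{N-1}$ to $(R^{1/(2N)},R^{1/N})$, and integrate first over $v_N>C_2^NR/(v_1\cdots v_{N-1})$. All these ranges lie above $v_*$. We obtain
$$\mathbf P(Y_0(0)>R)\ge c^NN^{-\theta N}R^{-\alpha}\Big(\frac{\log R}{2N}\Big)^{N-1}\ge\frac{R^{-\alpha}}{\log R}\Big(\frac{c_1\log R}{N^{1+\theta}}\Big)^N\tag{3.3}$$
for some $c_1>0$. Choose
$$N=\big\lfloor(c_1e^{-1}\log R)^{1/(1+\theta)}\big\rfloor\ \text{ if }\theta>0,\qquad N=\Big\lfloor\frac{\log R}{2d\log\log R}\Big\rfloor\ \text{ if }\theta=0.$$
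In both cases $v_*^N\le R^{1/2}$ for large $R$. The last factor in (3.3) is at least $e^N$ in the first case and at least $(2dc_1\log\log R)^N$ in the second. This proves the lower bound. ∎

**Remark 3.2.** If there are no small atoms, $Y_0$ is the solution driven by the noise restricted to $D$. So this restriction does not change the form of the tail, contrary to [7, Remark 3.4]. The computation there applies an unconditional tail estimate after conditioning on the number of atoms. The theorems of [7] do not depend on that remark.

### 3.2. Tail bounds for the local supremum

**Condition (Sup).** If $d=1$, then $m_q<\infty$ for some $q<2$. If $d=2$, then $m_1^{\log}<\infty$. If $d\ge3$, then $m_{2/d}<\infty$.

Let $Q=(-1,1)^d$ and $Y_0^*=\sup\{Y_0(x):x\in D'\cap\mathbb Q^d\}$. Since $D'\subset D\subset Q$, the next theorem also covers suprema over unit cubes.

**Theorem 3.3.** *Assume (Sup). The following bounds hold for large $R$.*

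*(i) Under (L-$\frac2d$),*
$$cR^{-2/d}\le\mathbf P(Y_0^*>R)\le\mathbf P\Big(\sup_QY(t,\cdot)>R\Big)\le CR^{-2/d}.$$
*The upper bound also holds for $Y_+$.*

*(ii) Under (H-$\alpha$) with $0<\alpha\le\frac2d$,*
$$R^{-\alpha}e^{c\ell_\alpha(R)}\le\mathbf P\Big(\sup_QY(t,\cdot)>R\Big)\le R^{-\alpha}e^{C\ell_\alpha(R)}.$$

In (i), the supremum has no moment of order $2/d$, so Markov's inequality cannot give the upper bound. The following lemma takes its place.

**Lemma 3.4.** *Let $p>0$ and $\nu(B)<\infty$. Let $a:B\to(0,\infty)$ satisfy $\nu(B\cap\{a>v\})\le Av^{-p}$ for all $v>0$. Let $H\ge0$ be predictable, with every $H(s,y)$ stochastically smaller than a random variable $W$. Then*
$$\mathbf P\Big(\int_BaH\,d\mu>R\Big)\le2^pe^{(2^p-1)\nu(B)}A\,\mathbf E[W^p]\,R^{-p},\qquad R>0.$$

*Proof.* Let $n(s)$ be the number of atoms in $B$ *after* time $s$. The atoms have distinct times, so the numbers $2^{-n(s)-1}$ attached to them sum to less than $1$. If the integral exceeds $R$, some atom therefore satisfies $2^{n(s)+1}aH>R$. By Mecke's formula, this has probability at most
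$$\int_B\mathbf P\big(2^{n(s)+1}a(s,y,z)H(s,y)>R\big)\,d\nu.$$

Now $H(s,y)$ depends only on the atoms before time $s$, so it is independent of $n(s)$. We may thus replace $H(s,y)$ by $W$, and $n(s)$ by an independent Poisson variable $J$ with mean $\nu(B)$. Integrating over $B$ first gives the bound $A\,\mathbf E[2^{p(J+1)}]\,\mathbf E[W^p]R^{-p}$. ∎

*Proof of Theorem 3.3.* **Step 1: Upper bound.** For $p_0\le p\le2/d$ with $M_p<\infty$, we show that
$$\mathbf P\Big(\sup_QY(t,\cdot)>R\Big)\le C(1+M_p)K_pR^{-p},\qquad R\ge2.\tag{3.4}$$
By (2.8), the choice $p=2/d$ then gives (i), and the choice of $p$ made in (3.1) gives (ii). The argument for $Y_+$ is the same, with the integrands $Y$ and $V$ replaced by $1$.

Split $(0,t)\times\mathbb R^d\times(0,\infty)$ into $B=\{z\ge b\wedge(t-s)^{d/2}\}$ and its complement $B'$. For $k\in\mathbb Z^d$, put $B_k=B\cap\{y\in k+[0,1)^d\}$. Define
$$S_k=\int_{B_k}z(t-s)^{-d/2}Y(s,y)\,d\mu,\qquad F(x)=\int_{B'}g(t-s,x-y)\,zY(s,y)\,d(\mu-\mathbf 1_{\{d=1\}}\nu).$$

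In (2.2), discard the compensator on $B$ if $d=1$, and all of it if $d\ge2$. This can only increase the right-hand side. The discarded term is finite: by (2.7) and the bound $\int g(t-s,x-y)V(s,y)\,dy\le V(t,x)$, its $\mathbf E_<$-mean is at most $\beta m_3V(t,x)$ if $d=1$ and at most $\beta tm_1V(t,x)$ if $d\ge2$. Since $g(u,x-y)\le Cu^{-d/2}e^{-|y|}$ for $x\in Q$ and $u\le t$, we get
$$\sup_QY(t,\cdot)\le1+C\sum_ke^{-|k|}S_k+\sup_Q|F|.\tag{3.5}$$

*The atoms in $B$.* We have $\nu(B_k)\le tM_0+m_{2/d}$. The function $a=z(t-s)^{-d/2}$ is at least $1$ on $B\cap\{z<b\}$. Hence
$$\nu(B_k\cap\{a>v\})\le m_{2/d}(v\vee1)^{-2/d}+\int_{[b,\infty)}\big((z/v)^{2/d}\wedge t\big)\lambda(dz)\le C(1+M_p)v^{-p}.$$

Let $W=\beta V(t,0)U^{-1/r}$, where $U$ is an independent uniform variable on $(0,1)$. By (2.7) and the conditional Markov inequality,
$$\mathbf P(Y(s,y)>v)\le\mathbf E\big[(\beta V(t,0)/v)^r\wedge1\big]=\mathbf P(W>v).$$
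Since $r>2/d\ge p$, we have $\mathbf E[W^p]\le CK_p$. So Lemma 3.4 bounds the tail of each $S_k$ by the right-hand side of (3.4), for all $R>0$. Consequently,
$$\mathbf P\Big(\sum_ke^{-|k|}S_k>R\Big)\le\sum_k\mathbf P\big(S_k>ce^{|k|/2}R\big)\le C(1+M_p)K_pR^{-p}.\tag{3.6}$$

*The atoms in $B'$.* These are all small. Put $j=2$ if $d=1$ and $j=1$ otherwise, so that $p\le j<r$. We claim that, for some nonnegative $\psi\in L^1(0,t)$,
$$\mathbf E_<\Big[\sup_Q|F|^j\Big]\le C\|V\|_\psi^j,\qquad\text{where}\quad\|V\|_\psi^j=\int_0^t\!\int\psi(t-s)e^{-j|y|}V(s,y)^j\,dy\,ds.\tag{3.7}$$

If $d\ge2$, take the supremum inside the integral and use (2.7). This gives (3.7) with $\psi(u)=u^{-d/2}\int_{z<b\wedge u^{d/2}}z\,\lambda(dz)$. This function is integrable by Fubini's theorem and (Sup).

If $d=1$, we may assume $q\in(1,2)$ and fix $\gamma\in(\frac12,\frac{3-q}2)$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ on $Q$. For $u\le t$, the squared norms of $\chi\,g(u,\cdot-y)$ in $L^2$ and in $H^1$ are at most $Ce^{-2|y|}u^{-1/2}$ and $Ce^{-2|y|}u^{-3/2}$, respectively. By interpolation, its squared norm in the Sobolev space $H^\gamma$ is at most $Ce^{-2|y|}u^{-1/2-\gamma}$.

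Apply the Itô isometry in $H^\gamma$ to $\chi F$, conditionally on the large atoms, and use the embedding $H^\gamma\subset C_b(\mathbb R)$. Since $\int_{z<b\wedge\sqrt u}z^2\lambda(dz)\le m_qu^{1-q/2}$, we obtain (3.7) with $\psi(u)=u^{\delta-1}$, where $\delta=\frac{3-q}2-\gamma>0$.

It remains to estimate $\|V\|_\psi$. With $g$ extended by $0$ to negative times,
$$\|g(\cdot-s,\cdot-y)\|_\psi^j\le Ce^{-j|y|}\int_s^t\psi(t-s')(s'-s)^{-(j-1)/2}ds'\le Ce^{-j|y|}(t-s)^{-j/4}.$$
The equation for $V$ and the triangle inequality thus give
$$\|V\|_\psi\le C+C\int_0^t\!\int(t-s)^{-1/4}e^{-|y|}V(s,y)\,\Lambda_\ge(ds,dy).$$
As $p\le2$, (2.3) bounds the $p$th moment of the right-hand side by $C(1+M_p)K_p$. By (3.7) and Jensen's inequality, the same bound holds for $\mathbf E[\sup_Q|F|^p]$. Together with (3.5) and (3.6), this proves (3.4).

**Step 2: Lower bound.** In (ii), it follows from Theorem 3.1. For (i), let $c_2>0$ be small. With probability at least $cR^{-2/d}$, the set $\mathcal T$ contains exactly one atom $(s,y,z)$, and $t-s<c_2R^{-2/d}$. On this event, take the first $x$ in a fixed enumeration of $D'\cap\mathbb Q^d$ with $|x-y|\le\sqrt{t-s}$. If $c_2$ is small enough, then $c_0^2\,z\,g(t-s,x-y)>R$. Lemma 2.2 with $N=1$ completes the proof. ∎

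## 4. The spatial peaks of the solution

Let $f$ be positive and eventually nondecreasing. We use the Borel–Cantelli lemmas in the following form, with sums over $k\in\mathbb Z^d$ of large norm.

(a) Suppose that $f\to\infty$ and $\sum_k\mathbf P(\sup_QY(t,\cdot)>Kf(|k|/2))<\infty$ for every $K>0$. Then the upper limit in (1.1) is $0$ a.s. Indeed, $Y(t,\cdot)$ is stationary, and for large $x$ the cubes $k+Q$ with $|k|\le2x$ cover the ball of radius $x$. The same applies to $Y_+$.

(b) Suppose that $\sum_k\mathbf P(Y_0^*>Kf(2|k|))=\infty$ for every $K>0$. Then the upper limit is $\infty$ a.s. Indeed, the $Y_k$ are independent minorants of $Y(t,\cdot)$, and $k+D'$ lies in the ball of radius $2|k|$.

Both statements remain true on the lattice, with $Y(t,0)$ and $Y_0(0)$ in place of the two suprema.

**Theorem 4.1.** *Assume (Sup) and (L-$\frac2d$). Then (1.1) holds for both $Y$ and $Y_+$, for every nondecreasing $f:(0,\infty)\to(0,\infty)$.*

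*Proof.* For each $a>0$, the series $\sum_kf(a|k|)^{-2/d}$ converges exactly when the integral in (1.1) does. So Theorem 3.3(i), (a) and (b) settle everything except the divergent case for $Y_+$.

In that case, fix $K>0$. The set
$$\{(s,y,z):s<t,\ z\ge b,\ z\,g(t-s,0)>2Kf(|y|+1)\}$$
has infinite $\nu$-measure, and its part over any bounded region has finite measure. Hence there are a.s. rational points $x_n$, determined by the large atoms and with $|x_n|\to\infty$, at which these atoms contribute more than $2Kf(|x_n|)$ to $Y_+(t,x_n)$.

The contribution $X(x)$ of the compensated small atoms is stationary and independent of the large atoms. By Fatou's lemma for sets, $X(x_n)\ge-Kf(1)$ occurs infinitely often with probability at least $\mathbf P(X(0)\ge-Kf(1))$. On this event, the upper limit is at least $K$. Letting $K\to\infty$ finishes the proof. ∎

**Theorem 4.2.** *Under (Sup) and (H-$\alpha$) with $0<\alpha\le\frac2d$, (1.2) holds for some $0<L_*\le L^*<\infty$. Under the hypotheses of Theorem 3.1, the same is true with $y$ restricted to $\mathbb Z^d$.*

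*Proof.* By monotonicity, it suffices to consider $L>0$. Let $f(x)=x^{d/\alpha}e^{L\ell_\alpha(x)}$ and $\varrho=(d/\alpha)^{1/(1+\theta_\alpha)}$. For all $a,K>0$, we have $\ell_\alpha(Kf(ax))\sim\varrho\,\ell_\alpha(x)$ as $x\to\infty$.

By Theorems 3.1 and 3.3(ii), the terms of the series in (a) are at most
$$|k|^{-d}\exp\{(C\varrho-\alpha L+o(1))\ell_\alpha(|k|)\}.$$
Since $\ell_\alpha(x)/\log\log x\to\infty$, this series converges for $L>L^*:=C\varrho/\alpha$. By Theorem 3.1, the terms in (b) are at least the same expression with $c$ in place of $C$. That series therefore diverges for $L<L_*:=c\varrho/\alpha$. ∎

The Pareto measure satisfies (Sup), (H-$\alpha$), and (L-$\alpha'$) for every $\alpha'<\alpha$. Theorems A, B and C follow.

## Appendix: Borderline small jumps

Lemma 2.1(ii) is essentially the estimate of [1, Section 6] that [7] quotes. We include a proof for completeness. It combines size-biasing, as in [2, 3], with a variant of the iterative partition in [1].

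*Proof of Lemma 2.1(ii).* Since $Y^\varepsilon(s,x)=\int u^\varepsilon(0,y;s,x)\,dy$, Minkowski's inequality reduces the claim to $u^\varepsilon$. Put $\theta=\theta_p$, $q=1-\theta\in(0,1)$ and $m=\kappa_\varepsilon+M_1$. It suffices to bound the $p$th moment of
$$U=e^{-ms}\sum_\xi\bar w(\xi),\qquad\bar w(\xi)=\frac{g(s_1,y_1)\,w(\xi;s,x)}{g(s,x)}.$$

**Step 1: Reduction to the time axis.** Mecke's formula and the semigroup property give $\mathbf E[U(\mu+\xi)]=\sum_{\xi'\subset\xi}\bar w(\xi')$. Since $p-1\le1$, Mecke's formula and Jensen's inequality yield
$$\mathbf E[U^p]\le e^{-ms}\sum_{N\ge0}\int\bar w(\xi)\Big(\sum_{\xi'\subset\xi}\bar w(\xi')\Big)^{p-1}\nu^{\otimes N}(d\xi),\tag{A.1}$$
where the integrals run over time-ordered tuples with all $z_i\ge\varepsilon$.

Rescale $(0,s)$ to $(0,1)$. A chain of $N$ atoms cuts $(0,1)$ into gaps $\delta_0,\dots,\delta_N$. Write $a=z^{2/d}$. By the Cauchy–Schwarz inequality, the Gaussian factors in $\bar w$ have product at most $1$. Therefore
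$$\bar w(\xi)\le\omega(\xi)^{d/2},\qquad\omega(\xi)=\prod_{i=1}^N\frac{a_i}s\prod_{i=0}^N\frac1{\delta_i}.$$
Insert this into the inner sum of (A.1), use $d/2\ge1$, and integrate out the positions. The result is
$$\mathbf E[U^p]\le\mathbf E[Z^q],\qquad Z=\sum_{\xi\subset\Pi}\omega(\xi),$$
where $\Pi$ is a Poisson process on $(0,1)\times[\varepsilon,\infty)$ with intensity $s\,du\,z\lambda(dz)$.

**Step 2: Removing atoms.** Fix $\eta\in(0,b)$ with $\frac{48}d\int_{(0,\eta)}z^{1+2/d}|\log z|\,\lambda(dz)\le1$. Call an atom of a chain *removable* if $z<\eta$ and both adjacent gaps exceed $a^3$. Deleting removable atoms one at a time reduces every chain to an *irreducible* one, which has no removable atom.

Consider the chains of at most $n$ atoms in a gap of length $\delta\le1$ that can be deleted completely. Let $F_n(\delta)$ be the integral of their weights $\omega$ with respect to the intensity of $\Pi$, so that $F_0(\delta)=1/\delta$. Singling out the atom deleted last gives
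$$F_n(\delta)\le\frac1\delta+\int_{(0,\eta)}z^{1+2/d}\int_{a^3<u<\delta-a^3}F_{n-1}(u)F_{n-1}(\delta-u)\,du\,\lambda(dz).$$
We have $\int_{a^3<u<\delta-a^3}\frac{du}{u(\delta-u)}\le\frac{12|\log z|}{d\,\delta}$. By induction and the choice of $\eta$, it follows that $F_n(\delta)\le2/\delta$ for all $n$.

Thus, if an irreducible chain $\zeta$ of $N$ atoms is added to $\Pi$, the chains that reduce to $\zeta$ have expected total weight at most $2^{N+1}\omega(\zeta)$. Subadditivity of $x^q$, Mecke's formula and Jensen's inequality give
$$\mathbf E[Z^q]\le\sum_{N\ge0}2^{N+1}\int_{\text{irreducible}}\ \prod_{i=0}^N\delta_i^{-q}\prod_{i=1}^Ns^\theta z_i^p\,du_i\,\lambda(dz_i).$$

**Step 3: Summation.** In an irreducible chain, an atom with $z_i<\eta$ satisfies $a_i^3\ge\delta_{i-1}\delta_i$. Hence
$$z_i^p=z_i^{1+2/d}a_i^{-\theta}\le z_i^{1+2/d}(\delta_{i-1}\delta_i)^{-\theta/3}.$$
Moreover, $\int_{[\eta,\infty)}z^p\lambda(dz)\le C+M_p$ and $\delta_i\le1$. With $A=C(1+M_p)$, Dirichlet's integral now yields
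$$\mathbf E[Z^q]\le\sum_{N\ge0}A^{N+1}\int_{0<u_1<\dots<u_N<1}\prod_{i=0}^N\delta_i^{\theta/3-1}\,du=\sum_{n\ge1}\frac{(A\,\Gamma(\theta/3))^n}{\Gamma(n\theta/3)}.$$
For $x,h>0$, we have $x\Gamma(x)\ge\int_h^\infty v^xe^{-v}dv\ge h^xe^{-h}$. With $h=(2A\,\Gamma(\theta/3))^{3/\theta}$, the last series is therefore at most $e^h\sum_nn2^{-n}=2e^h$. Since $\Gamma(\theta/3)\le3/\theta$, this is the asserted bound. ∎

## References

[1] Q. Berger, C. Chong and H. Lacoin. The stochastic heat equation with multiplicative Lévy noise: Existence, moments, and intermittency. *Comm. Math. Phys.* 402 (2023), 2215–2299.

[2] Q. Berger and H. Lacoin. The continuum directed polymer in Lévy noise. *J. Éc. polytech. Math.* 9 (2022), 213–280.

[3] M. Birkner. A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* 9 (2004), 22–25.

[4] C. Chong and P. Kevei. Intermittency for the stochastic heat equation with Lévy noise. *Ann. Probab.* 47 (2019), 1911–1948.

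[5] C. Chong and P. Kevei. The almost-sure asymptotic behavior of the solution to the stochastic heat equation with Lévy noise. *Ann. Probab.* 48 (2020), 1466–1494.

[6] C. Chong and P. Kevei. Extremes of the stochastic heat equation with additive Lévy noise. *Electron. J. Probab.* 27 (2022), 1–21.

[7] C. Chong and P. Kevei. A landscape of peaks: The intermittency islands of the stochastic heat equation with Lévy noise. *Ann. Probab.* 51 (2023), 1449–1501. All references to its contents are to the April 2022 version, arXiv:2204.00715.

[8] D. Conus, M. Joseph and D. Khoshnevisan. On the chaotic character of the stochastic heat equation, before the onset of intermittency. *Ann. Probab.* 41 (2013), 2225–2260.

[9] M. Foondun and D. Khoshnevisan. Intermittence and nonlinear parabolic stochastic partial differential equations. *Electron. J. Probab.* 14 (2009), 548–568.

[10] J. J. Jiménez and B. Mian. Heavy-tailed spatial fluctuations for the parabolic Anderson model with $\alpha$-stable Lévy noise. arXiv:2612.19663 (2026).

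[11] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2018.

[12] C. Marinelli and M. Röckner. On maximal inequalities for purely discontinuous martingales in infinite dimensions. In *Séminaire de Probabilités XLVI*, Lecture Notes in Math. 2123, Springer, 2014, 293–315.

[13] Y. Shiozawa and J. Wang. Spatial asymptotic behaviors of fractional stochastic heat equations driven by additive Lévy white noise. arXiv:2405.11291 (2024).
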